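\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[body={16cm,22.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\vphi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Critical sets of a nonlocal isoperimetric problem]{Two short proofs for critical sets of a nonlocal isoperimetric problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
\begin{minipage}{12cm}
\small
\noindent {\bf Abstract.}
Julin proved two theorems on the perimeter perturbed by a Newtonian repulsion: regular critical sets are analytic, and for weak repulsion every stable critical set is a ball. We give short proofs of both. The first follows from the implicit function theorem, and the second from testing the second variation with $n+1$ explicit functions. Our threshold for the repulsion depends only on the dimension $n$, while the original one depends also on a bound for the perimeter.
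\end{minipage}
\end{center}

\bigskip

\section{Introduction}

This note is about volume-constrained critical sets of the liquid drop energy
\begin{equation}\label{energy}
J(E)=P(E)+\gamma\int_E\int_E G(x-y)\,dx\,dy,\qquad E\subset\R^n .
\end{equation}
Here $P$ is the perimeter, $\gamma\ge0$, and, with $\omega_n=|B_1|$,
\[
G(x)=-\frac{1}{2\pi}\log|x|\quad(n=2),\qquad\qquad G(x)=\frac{|x|^{2-n}}{n(n-2)\omega_n}\quad(n\ge3).
\]
For $n=3$ this is Gamow's model of the nucleus \cite{Ga}. Its counterpart on the flat torus is the Ohta--Kawasaki energy \cite{OK},
\begin{equation}\label{energy2}
J_{\T^n}(E)=P(E)+\gamma\int_{\T^n}\int_{\T^n}G_{\T^n}(x,y)u_E(x)u_E(y)\,dx\,dy ,
\end{equation}
built from the periodic Green's function $G_{\T^n}$ and from $u_E=2\chi_E-1$.

Much is known about minimizers of \eqref{energy}. For $n\ge3$ and small $\gamma$ they are balls \cite{BC,Ju14,KnMu}, and for $n=3$ the exact range was recently determined by Chodosh and Gianocca \cite{CG}. Critical sets form a larger class. In terms of the potential $v_E(x)=\int_EG(x-y)\,dy$ and the mean curvature $H_E$, they are the solutions of
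\begin{equation}\label{euler}
H_E+2\gamma v_E=\lambda\qquad\text{on }\partial E
\end{equation}
with $\lambda$ constant. Our aim is to give simpler proofs of the two main results of Julin's paper \cite{Ju} on this equation. The first one is \cite[Theorem 1]{Ju}.

\begin{theorem}\label{regularity}
Let $n\ge2$. The boundary of every regular critical set of \eqref{energy} or of \eqref{energy2} is a real analytic hypersurface.
\end{theorem}

The proof in \cite{Ju} starts from the $C^\infty$ regularity established in \cite{JP}. Following \cite{KLM}, it rewrites \eqref{euler} as an elliptic system for three unknowns, checks the complementing condition, and applies Morrey's theorem on analyticity up to the boundary. We work instead with the scalar equation \eqref{euler}, directly at the $C^2$ level. We slide a parametrization of $\partial E$ along $\partial E$ by a vector $a$ and observe that the resulting equation is holomorphic in $a$ and in the unknown. By the implicit function theorem its solution is analytic in $a$, and this is the assertion. The only elliptic theory needed concerns the Laplacian.

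The device of introducing such a parameter is due to Masuda \cite{Mas} and Angenent \cite{An}. Localized versions were applied to free boundaries by Escher, Pr\"uss and Simonett \cite{EPS} and by Koch, R\"uland and Shi \cite{KRS}. It is particularly easy to use here, because the volume integral defining $v_E$ still converges after a small complex Lipschitz deformation of $E$.

The second result concerns critical sets with nonnegative second variation.

\begin{theorem}\label{uniqueness}
For every $n\ge3$ there is $\gamma_0=\gamma_0(n)>0$ with the following property. If $0\le\gamma\le\gamma_0$, then every stable regular critical set $E\subset\R^n$ of \eqref{energy} with $|E|=|B_1|$ and finite perimeter is a ball.
\end{theorem}

This contains \cite[Theorem 2]{Ju}, where one assumes $P(E)\le L$ and $\gamma_0$ depends on $L$. To our knowledge the independence of $L$ is new. Stability cannot be omitted: for $n=3$ and every small $\gamma>0$, del Pino, Frank and Musso \cite{dPFM} construct a critical set resembling two balls joined by a neck.

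The proof in \cite{Ju} is by compactness. It uses the theorem of Ciraolo and Maggi \cite{CM} to obtain a union of tangent balls in the limit, and excludes multiple balls separately for $n=3$ and $n\ge4$. It concludes with Allard's theorem and the local analysis near the ball from \cite{AFM,BC}. None of these ingredients is used below.

Our model is the case $\gamma=0$, which is the theorem of Barbosa and do Carmo \cite{BdC}. It is known that this case follows by using the coordinates as test functions, as in Reilly's eigenvalue estimate \cite{Re}; see also \cite{He}, and \cite{CoGr} for a quantitative version of that estimate. For $\gamma>0$ the same test functions produce a nonlocal error. The main point is that, by invariance under translations and rotations, this error is \emph{quadratic} in $W=x-R\nu$, where $\nu$ is the normal and $R>0$ is any constant. For a suitable $R$ this leads to $\|W\|_{L^2}\le C(n)\sqrt\gamma\,\|W\|_{L^2}$, so that $W=0$ when $\gamma$ is small.

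\section{Preliminaries}

An open set $E$ is called \emph{regular} if near each boundary point it is, after a rotation, the subgraph of a $C^2$ function. We write $\nu$ for the outer unit normal, $D_\tau$ and $\Div_\tau$ for the tangential gradient and divergence, $B_E$ for the second fundamental form and $H_E=\Div_\tau\nu$ for its trace. Thus $|B_E|^2\ge H_E^2/(n-1)$. Integrals over $\partial E$ are taken with respect to $\Ha^{n-1}$, and $\la\cdot,\cdot\ra$ and $\|\cdot\|$ denote the scalar product and the norm of $L^2(\partial E)$, also for vector valued functions.

If $E$ is bounded and $X$ is a $C^1$ vector field, the tangential divergence theorem reads
\begin{equation}\label{div}
\int_{\partial E}\Div_\tau X=\int_{\partial E}H_E\,X\cdot\nu .
\end{equation}
A regular set with finite volume, finite perimeter and $|H_E|\le\Lambda$ is automatically bounded. Indeed, the monotonicity formula \cite[\S17]{Sim} gives $\Ha^{n-1}(\partial E\cap B_1(x))\ge e^{-\Lambda}\omega_{n-1}$ for all $x\in\partial E$. Hence $\partial E$ is bounded, and then so is $E$, its volume being finite.

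It is always understood that the integral defining $v_E$ converges absolutely. Then $v_E\in C^1(\R^n)$ and $-\Delta v_E=\chi_E$. On the torus we put $v_E=\int_{\T^n}G_{\T^n}(\cdot,y)u_E(y)\,dy$. This function is $C^1$, and $-\Delta v_E-2\chi_E$ is constant.

\begin{definition}
A regular set $E\subset\R^n$ is a regular critical set of \eqref{energy} if \eqref{euler} holds for some $\lambda\in\R$. For $E\subset\T^n$ and the energy \eqref{energy2}, the condition is $H_E+4\gamma v_E=\lambda$ on $\partial E$.
\end{definition}

For a bounded regular set $E\subset\R^n$ we introduce two symmetric operators on functions on $\partial E$,
\[
S\vphi(x):=\int_{\partial E}G(x-y)\vphi(y)\,d\Ha^{n-1}(y),\qquad T\vphi:=(\partial_\nu v_E)\,\vphi+S\vphi .
\]
They act on vector valued functions componentwise. With this notation the usual second variation condition (see \cite{BC} and \cite[Definition 2]{Ju}) takes the following form.

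\begin{definition}\label{stable}
A regular critical set $E$ of \eqref{energy} is stable if
\[
\int_{\partial E}\big(|D_\tau\vphi|^2-|B_E|^2\vphi^2\big)+2\gamma\la\vphi,T\vphi\ra\ge0
\]
whenever $\vphi\in H^1(\partial E)$ and $\int_{\partial E}\vphi=0$.
\end{definition}

We close with three textbook facts needed for Theorem \ref{regularity}. First, if $B$ is a ball and $1<p<\infty$, then $\Delta:W^{2,p}(B)\cap W^{1,p}_0(B)\to L^p(B)$ is an isomorphism \cite[Theorem 9.15]{GT}. Second, a locally bounded map $F$ from an open subset of a complex Banach space to a complex Banach space $\cY$ is holomorphic, provided $\ell\circ F$ is holomorphic along every complex line for every $\ell\in\cY^*$ \cite[Appendix A]{PT}. The third is the implicit function theorem over $\C$ \cite[(10.2.1)]{Di}.

\begin{theorem}[Implicit function theorem]\label{ift}
Let $\cX,\cY$ be complex Banach spaces and let $F$ be a holomorphic map from a neighborhood of the origin in $\C^k\times\cX$ to $\cY$. Suppose that $F(0,0)=0$ and that $\partial_uF(0,0):\cX\to\cY$ is an isomorphism. Then near the origin the solutions of $F(a,u)=0$ form the graph of a holomorphic map $a\mapsto u$.
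\end{theorem}

\section{Analyticity of critical sets}

\begin{proof}[\textbf{Proof of Theorem \ref{regularity}}]
Near a given boundary point choose coordinates in which this point is the origin and $E=\{x_n<f_0(x')\}$, where $f_0\in C^2$, $f_0(0)=0$ and $\nabla f_0(0)=0$. For both energies the Euler equation has the form
\[
H_E=w\quad\text{on }\partial E,\qquad\text{where } w\in C^1\text{ and }\Delta w=\alpha\chi_E+\beta,
\]
with constants $\alpha,\beta$. We show that $f(y):=f_0(ry)/r$ is analytic near $0$ if $r>0$ is small. Constants $C$ in this proof do not depend on $r$.

\medskip
\noindent\textbf{Localization.}
Let $B'$ be the unit ball of $\R^{n-1}$. We have $\|f\|_{C^2(2B')}\le Cr$. Put
\[
Z:=2B'\times(-1,0),\qquad \Omega:=\{(y,f(y)+t):(y,t)\in Z\}.
\]
For small $r$ the sets $\Omega$ and $E/r$ coincide in the cylinder $U:=2B'\times(-\frac12,\frac12)$, which contains the graph of $f$ over $2B'$. Hence $h(x):=rw(rx)+\alpha r^3v_\Omega(x)$ satisfies
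\[
\Delta h=\beta r^3\qquad\text{and}\qquad|\nabla h|\le Cr^2\qquad\text{in }U.
\]
In particular $h$ is analytic in $U$, being a harmonic function plus a quadratic polynomial. The Euler equation becomes
\begin{equation}\label{local}
H_{E/r}+\alpha r^3v_\Omega-h=0\qquad\text{on the graph of $f$ over $2B'$}.
\end{equation}

\medskip
\noindent\textbf{The equation with a parameter.}
Let $\cX=W^{2,n}(B')\cap W^{1,n}_0(B')$ and $\cY=L^n(B')$, with complex scalars. Since $n>\dim B'$, the space $\cX$ embeds in $C^1(\overline{B'})$. We extend its elements by zero, so that they are Lipschitz on $\R^{n-1}$. Let $\eta(y)=\max\{1-|y|^2,0\}$, and for $(a,u)\in\C^{n-1}\times\cX$ set
\[
\theta_a(y):=y+\eta(y)a,\qquad \Phi_{a,u}(y,t):=\big(\theta_a(y),\,f(y)+u(y)+t\big).
\]
On $B'$ let $A:=(D\theta_a)^{-T}$ and $p:=A\nabla(f+u)$. Fix a ball $\cO$ about the origin of $\C^{n-1}\times\cX$, independent of $r$, such that for $(a,u)\in\cO$ and all small $r$ we have
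\[
|A|\le C,\qquad |p|\le\tfrac12,\qquad \Phi_{a,u}-\mathrm{id}\ \text{ is $\tfrac14$-Lipschitz on }\overline Z.
\]
We extend the dot product bilinearly to complex vectors and use principal branches. In particular, $G(\zeta)$ is defined and holomorphic for $\operatorname{Re}(\zeta\cdot\zeta)>0$, with $\sqrt{\zeta\cdot\zeta}$ in place of $|x|$. Define two functions on $B'$ by
\begin{align*}
M(a,u)&:=-\sum_{i,j=1}^{n-1}A_{ij}\,\partial_j\Big(\frac{p_i}{\sqrt{1+p\cdot p}}\Big),\\
V(a,u)(y)&:=\int_ZG\big(\Phi_{a,u}(y,0)-\Phi_{a,u}(z)\big)\,\big(1+a\cdot\nabla\eta(z')\big)\,dz .
\end{align*}
The last factor in the integral is $\det D\Phi_{a,u}(z)$.

We claim that $M,V:\cO\to\cY$ are holomorphic. The expression $M$ is affine in $D^2(f+u)$, with bounded coefficients that depend holomorphically on $a$ and $\nabla(f+u)$. As for $V$, let $\xi=(y,0)-z$ and $\zeta=\Phi_{a,u}(y,0)-\Phi_{a,u}(z)$. Then $|\zeta-\xi|\le|\xi|/4$, and so
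\[
\big|\zeta\cdot\zeta-|\xi|^2\big|\le\tfrac9{16}|\xi|^2 .
\]
Thus the integrand is well defined, holomorphic in $(a,u)$, and bounded by $C|\xi|^{1-n}$, also when $n=2$. In particular
\begin{equation}\label{Vbound}
\|V(a,u)\|_{L^\infty(B')}\le C\qquad\text{for }(a,u)\in\cO .
\end{equation}
By the theorems of Fubini and Morera, the integrals of $M$ and $V$ against any function in $\cY^*$ are holomorphic along complex lines. Both maps are bounded, so the claim follows.

The function $h$ extends holomorphically to a complex neighborhood of the graph of $f$ over $\overline{B'}$. Therefore
\[
F(a,u):=M(a,u)+\alpha r^3V(a,u)-h\big(\Phi_{a,u}(\cdot,0)\big)
\]
is a holomorphic map into $\cY$ on a neighborhood of the origin, which may depend on $r$.

\medskip
\noindent\textbf{A family of solutions.}
Let $a$ be real and small. Then $\theta_a$ is a bi-Lipschitz homeomorphism of $\R^{n-1}$ which is the identity outside $B'$ and a polynomial on $\overline{B'}$. Hence
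\[
u_a:=f\circ\theta_a-f
\]
vanishes outside $B'$ and belongs to $\cX$. Since $f\in C^2$, we have $u_a\to0$ in $\cX$ as $a\to0$. The map $\Phi_{a,u_a}(y,t)=(\theta_a(y),f(\theta_a(y))+t)$ sends $Z$ bijectively onto $\Omega$, and the point $q=\Phi_{a,u_a}(y,0)$ lies on the graph of $f$. A change of variables gives $V(a,u_a)(y)=v_\Omega(q)$, and the chain rule gives
\[
M(a,u_a)(y)=-\Div\Big(\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}\Big)(\theta_a(y))=H_{E/r}(q).
\]
By \eqref{local} we conclude that $F(a,u_a)=0$.

\medskip
\noindent\textbf{Conclusion.}
Let $Q(p)$ be the Jacobian matrix of $p\mapsto p/\sqrt{1+p\cdot p}$. For $\vphi\in\cX$,
\[
\partial_uF(0,0)\vphi=-\Div\big(Q(\nabla f)\nabla\vphi\big)+\alpha r^3\,\partial_uV(0,0)\vphi-\partial_{x_n}h(\cdot,f)\,\vphi .
\]
Here $\|Q(\nabla f)-I\|_{C^1(B')}\le Cr$ and $|\nabla h|\le Cr^2$. By \eqref{Vbound} and Cauchy's estimate, the operator norm of $\partial_uV(0,0)$ is at most $C$. So $\partial_uF(0,0)$ differs from the isomorphism $-\Delta:\cX\to\cY$ by an operator of norm at most $Cr$. We fix $r$ so small that it is itself an isomorphism.

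By Theorem \ref{ift}, for small real $a$ the map $a\mapsto u_a\in\cX$ is the restriction of a holomorphic map. Since $\theta_a(0)=a$ and $f(0)=0$, we have $f(a)=u_a(0)$. Hence $f$ is analytic near the origin.
\end{proof}

\section{Rigidity of stable critical sets}

In this section $n\ge3$, $0\le\gamma\le1$, and $E$ is a regular critical set of \eqref{energy} with $|E|=|B_1|$ and finite perimeter. We abbreviate $m=n-1$, $H=H_E$ and $v=v_E$. Constants $C$ depend only on $n$.

Splitting $E$ into $E\cap B_1(x)$ and $E\setminus B_1(x)$, we see that
\begin{equation}\label{volume}
\int_E|x-y|^{-s}\,dy\le C\qquad\text{for all }x\in\R^n\text{ and }0\le s\le n-1 .
\end{equation}
Consequently $0\le v\le C$ and $|\nabla v|\le C$. By \eqref{euler} the mean curvature is bounded, so $E$ is a bounded set. We will need no estimate for its diameter.

The two lemmas below do not use stability. The first one controls the nonlocal operators by the Lagrange multiplier. Its proof starts with the standard scaling identity, which is also used in \cite{CG,Ju}.

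\begin{lemma}\label{bounds}
We have $\lambda\ge m$, and $\|S\vphi\|+\|T\vphi\|\le C\lambda\|\vphi\|$ for all $\vphi\in L^2(\partial E)$.
\end{lemma}

\begin{proof}
By \eqref{div}, \eqref{euler} and the divergence theorem, every vector field $X$ of class $C^1$ near $\overline E$ satisfies
\begin{equation}\label{first}
\int_{\partial E}\Div_\tau X=\int_E\big((\lambda-2\gamma v)\Div X-2\gamma\,\nabla v\cdot X\big).
\end{equation}
Take first $X(x)=x$. Symmetrizing in $x$ and $y$, we find
\[
\int_Ex\cdot\nabla v\,dx=\frac12\int_E\int_E(x-y)\cdot\nabla G(x-y)\,dx\,dy=-\frac{n-2}2\int_Ev .
\]
So \eqref{first} becomes $n\lambda|E|=mP(E)+(n+2)\gamma\int_Ev$. The isoperimetric inequality gives $P(E)\ge P(B_1)=n|E|$, and hence $\lambda\ge m$.

Next fix $x\notin\overline E$ and take $X(y)=G(x-y)(y-x)$. With $e=(y-x)/|y-x|$ we have $DX=G(x-y)\big(I-(n-2)\,e\otimes e\big)$. Therefore
\[
\Div X=2G(x-y),\qquad \Div_\tau X=G(x-y)\big(1+(n-2)(e\cdot\nu)^2\big)\ge G(x-y).
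\]
Now \eqref{first} and \eqref{volume} yield
\[
\int_{\partial E}G(x-y)\,d\Ha^{n-1}(y)\le2\lambda v(x)+C\gamma\int_E|x-y|^{3-n}\,dy\le C\lambda .
\]
By Fatou's lemma this bound extends to $x\in\partial E$. The Cauchy--Schwarz inequality then gives $|S\vphi|^2\le C\lambda\,S(\vphi^2)$ pointwise. Integrating and using the same bound again, we get $\|S\vphi\|\le C\lambda\|\vphi\|$. The estimate for $T$ follows, since $|\nabla v|\le C$ and $\lambda\ge m$.
\end{proof}

The second lemma is the quadratic estimate announced in the introduction.

\begin{lemma}\label{quadratic}
Let $R>0$ be any constant and let $W=x-R\nu$ on $\partial E$. Then
\[
R\,\|D_\tau v\|\le C\lambda\|W\|\qquad\text{and}\qquad\la x,Tx\ra\le C\lambda\|W\|^2 .
\]
\end{lemma}

\begin{proof}
Write $b\wedge c=(b_ic_j-b_jc_i)_{i<j}$, so that $|b\wedge c|^2=|b|^2|c|^2-(b\cdot c)^2$. On $\partial E$ we have
\begin{equation}\label{invariance}
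\nabla v=-S\nu,\qquad x\wedge\nabla v=-S(x\wedge\nu).
\end{equation}
To see this, fix $x\in\partial E$ and let $g(y)=G(x-y)$, which belongs to $W^{1,1}(E)$. The divergence theorem gives $\nabla v(x)=-\int_E\nabla g=-\int_{\partial E}g\,\nu$. Moreover $\nabla g(y)$ is parallel to $x-y$, so for $i<j$
\[
x_i\partial_jv(x)-x_j\partial_iv(x)=-\int_E\big(\partial_j(y_ig)-\partial_i(y_jg)\big)\,dy=-\int_{\partial E}g\,(y_i\nu_j-y_j\nu_i).
\]
This proves \eqref{invariance}.

Since $R\nu=x-W$ and $x\wedge\nu=W\wedge\nu$, the second identity in \eqref{invariance} gives
\[
R\,\nu\wedge\nabla v=-S(W\wedge\nu)-W\wedge\nabla v .
\]
The left side has length $R|D_\tau v|$. Thus the first estimate follows from Lemma \ref{bounds} and $|\nabla v|\le C$.

The first identity in \eqref{invariance} says that $T\nu=-D_\tau v$, which is pointwise orthogonal to $\nu$. Substituting $x=W+R\nu$ and using the symmetry of $T$, we obtain
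\[
\la x,Tx\ra=\la W,TW\ra-2R\,\la W,D_\tau v\ra\le C\lambda\|W\|^2 ,
\]
by Lemma \ref{bounds} and the first estimate.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{uniqueness}}]
Below, ``small'' means smaller than a positive constant depending only on $n$. Since $H=\lambda-2\gamma v$ and $\lambda\ge m$, for small $\gamma$ we have
\begin{equation}\label{pinch}
\lambda/2\le H\le\lambda .
\end{equation}
Stability and the inequality $|B_E|^2\ge H^2/m$ give
\begin{equation}\label{stab}
\frac1m\|H\vphi\|^2\le\|D_\tau\vphi\|^2+2\gamma\la\vphi,T\vphi\ra
\end{equation}
for every $\vphi\in H^1(\partial E)$ with zero mean. Translate $E$ so that $\int_{\partial E}x=0$, and define
\[
\rho:=\frac mH,\qquad R:=\frac1{P(E)}\int_{\partial E}\rho,\qquad W:=x-R\nu .
\]
The function $\rho$ is $C^1$ by \eqref{euler}, and $R\ge m/\lambda$ by \eqref{pinch}. We test \eqref{stab} with $x_1,\dots,x_n$ and with $\rho-R$.

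Summing \eqref{stab} over the coordinates and using $\sum_i|D_\tau x_i|^2=m$, we get
\[
\|Hx\|^2\le m^2P(E)+2m\gamma\la x,Tx\ra .
\]
By \eqref{div} we have $\int_{\partial E}H\,x\cdot\nu=mP(E)$. Together with Lemma \ref{quadratic} this gives
\[
\|Hx-m\nu\|^2=\|Hx\|^2-m^2P(E)\le C\gamma\lambda\|W\|^2 .
\]
Since $Hx-m\nu=H(x-\rho\nu)$ and $H^2\ge\lambda^2/4\ge\lambda/4$, it follows that
\begin{equation}\label{one}
\|x-\rho\nu\|\le C\sqrt\gamma\,\|W\| .
\end{equation}

Now take $\vphi=\rho-R$. The left side of \eqref{stab} is at least $\lambda^2\|\vphi\|^2/(4m)$. By Lemma \ref{bounds} the last term is at most $C\gamma\lambda\|\vphi\|^2$, and since $\lambda\ge m$ it can be absorbed for small $\gamma$. Hence $\|\rho-R\|\le C\|D_\tau\rho\|$. Moreover, by \eqref{euler}, \eqref{pinch} and $R\ge m/\lambda$,
\[
|D_\tau\rho|=\frac{2m\gamma}{H^2}\,|D_\tau v|\le\frac{8\gamma}{\lambda}\,R\,|D_\tau v| .
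\]
So Lemma \ref{quadratic} yields
\begin{equation}\label{two}
\|\rho-R\|\le C\gamma\|W\| .
\end{equation}

As $W=(x-\rho\nu)+(\rho-R)\nu$, the estimates \eqref{one} and \eqref{two} add up to
\[
\|W\|\le C\sqrt\gamma\,\|W\| .
\]
For small $\gamma$ this forces $W=0$, and thus $|x|=R$ on $\partial E$. A nonempty bounded open set whose boundary is contained in $\partial B_R$ is the ball $B_R$.
\end{proof}

\end{document}
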